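\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open problem}

\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Prob}{\mathbb{P}}

\title[Optimal vertex-separating path systems]{Optimal vertex-separating path systems in regular expanders and Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of paths \emph{separates} the vertices of a graph if no two vertices lie on exactly the same paths. On $n$ vertices, at least $\lceil\log_2 n\rceil$ paths are needed. We solve the two problems of Lichev and Sanhueza-Matamala on when this bound is attained.

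First, for every $d\ge 3$, the random $d$-regular graph can typically be separated by exactly $\lceil\log_2 n\rceil$ paths, and even by that many cycles. This follows from a deterministic theorem: the same holds for every large $d$-regular graph with an arbitrarily small fixed two-sided spectral gap and girth at least $(\log\log n)^{C}$. Second, for large $n$, the minimum degree threshold for separation by $\lceil\log_2 n\rceil$ paths is exactly $\lceil (n-1)/2\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

Sets $S_1,\ldots,S_\ell\subseteq V$ give each element of $V$ a binary name of length $\ell$, recording which of the sets contain it. Following R\'enyi~\cite{Ren}, they form a \emph{separating system} if all names are different. This requires $\ell\ge\lceil\log_2|V|\rceil$. When $|V|$ is a power of two, a system of this size has no room for error, since every binary word must be used exactly once. We ask whether such systems still exist when $V$ is the vertex set of a graph and each $S_i$ must be the vertex set of a path.

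For a graph $G$, let $\sp(G)$ be the least number of paths whose vertex sets separate $V(G)$. Define $\sh(G)$ in the same way with cycles. If $G$ has $n$ vertices, then
\[\lceil\log_2 n\rceil\le\sp(G)\le\sh(G).\]

\subsection{Previous work on separating systems}

Separation by paths models the search for a faulty element of a network. Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved that $19n$ paths separate the \emph{edges} of any $n$-vertex graph, and the constant was recently improved in~\cite{LXY,CNY}. For vertices, the parameter $\sp$ and its variants have been studied on trees, grids, hypercubes and tori~\cite{Arr,Bin,FK,HKL}.

The closest work to ours is by Lichev and Sanhueza-Matamala~\cite{LS}; we use the numbering of its arXiv version. They showed that $\lceil\log_2n\rceil$ paths suffice asymptotically almost surely (a.a.s.) for $G(n,p)$ with $p\ge(1+\eps)\log n/n$, and for the random regular graph $G(n,d)$ once $d$ exceeds a large constant. They also showed that minimum degree $n/2+9\sqrt{n\log\log n}$ suffices. They asked whether the result on $G(n,d)$ holds for all $d\ge3$, and whether the minimum degree can be lowered to $n/2+O(1)$ \cite[Open problems 1.5 and 1.7]{LS}.

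\subsection{Our contributions}

\subsubsection{Vertex-separation of random regular graphs}

Our first result answers the first question.

\begin{theorem}\label{thm:random}
Let $d=d(n)\in[3,n-1]$ with $dn$ even. Then a.a.s.
\[\sp(G(n,d))=\sh(G(n,d))=\lceil\log_2n\rceil.\]
\end{theorem}

The argument of~\cite{LS} chooses the cycles one at a time. Each cycle takes one vertex from every pair of a given pairing, and is supplied by the Hamiltonicity of very good expanders~\cite{DMCPS}. This cannot work for arbitrary pairings when $d=3$. For a fixed pairing, the expected number of paths in $G(n,3)$ with one vertex in each pair is $(2\sqrt2/3+o(1))^n$, which tends to zero. We therefore choose the cycles jointly.

\subsubsection{Vertex-separation of regular expanders}

Our main theorem needs no randomness. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest one, have absolute value at most $\lambda$.

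\begin{theorem}\label{thm:main}
For every $d\ge3$ there is $C=C(d)$ such that the following holds for every $\gamma\in(0,1)$ and all sufficiently large $n$. Let $G$ be an $(n,d,(1-\gamma)d)$-graph and put $g=(\log\log n)^C$. Suppose that $G$ has at most $\exp((\log n)^{1/3})$ cycles of length at most $g$, and that any two of them are at distance more than $g$. Then
\[\sp(G)=\sh(G)=\lceil\log_2n\rceil.\]
\end{theorem}

The condition on cycles holds whenever the girth exceeds $g$. Thus the theorem applies, for example, to the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS}.

\begin{problem}
Does the conclusion of Theorem~\ref{thm:main} hold whenever the girth exceeds a constant depending on $d$ and $\gamma$?
\end{problem}

\subsubsection{The minimum degree threshold}

Let $f(n)$ be the least $t$ such that every $n$-vertex graph $G$ with $\delta(G)\ge t$ has $\sp(G)=\lceil\log_2n\rceil$. We answer the second question with the exact value.

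\begin{theorem}\label{thm:dirac}
For all sufficiently large $n$, $f(n)=\lceil(n-1)/2\rceil$.
\end{theorem}

\subsection{Outline of the proofs}

\subsubsection{Postponing decisions}
We repeatedly halve the classes of vertices that are not yet separated. Large classes can be halved with the help of concentration, but small ones cannot. So, from time to time, we leave a whole class \emph{undecided}: the cycle of that step is built so that any subset of the class can be added to it later. At the end, all classes are still large and each owns a subcube of names. Hall's theorem makes all the postponed decisions at once.

\subsubsection{A cheap absorber}
Each vertex is left undecided in about $(\log n)^{2/3}$ of the $\lceil\log_2n\rceil$ steps. Hence we can spend only $o(\log n)$ vertices of a cycle on each undecided vertex. This is less than the typical distance in $G$, so private absorbers are too expensive. Instead, the undecided vertices share a subdivided expander, and perfect matchings in it repair the degrees.

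These matchings reconnect the pieces of the cycle in a way that we do not control. We then build a structure which closes \emph{every} pairing of its terminals into a single cycle, using $(\log\log n)^{O(1)}$ vertices per terminal and $o(n)$ further vertices. It plays the role of the sorting networks in~\cite{DMCPS,HMMP}, whose depth is at least logarithmic. We reduce the number of terminals geometrically with layers of randomly switched even cycles, and use comparators only at the very end.

\subsubsection{Halving exactly}
Most of each cycle comes from a $2$-factor of the rest of the graph. We cut it into segments and feed a random half of them to the absorber. Deleting a sparse set beforehand tunes the number of vertices taken from each class, and a few extra undecided vertices correct the remaining error.

\subsubsection{Dense graphs}
For Theorem~\ref{thm:dirac}, we keep the pairing strategy of~\cite{LS}. A stability argument shows that every pairing has a path with exactly one vertex in each pair.

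\subsection{Plan of the paper}
Section~\ref{sec:prelims} collects tools and notation. Section~\ref{sec:code} derives Theorems~\ref{thm:random} and~\ref{thm:main} from a halving statement, Proposition~\ref{prop:halve}. Sections~\ref{sec:network} and~\ref{sec:absorber} construct the absorber, and Section~\ref{sec:halve} proves Proposition~\ref{prop:halve}. Section~\ref{sec:dirac} proves Theorem~\ref{thm:dirac} and can be read on its own.

\section{Preliminaries}\label{sec:prelims}

We use the following concentration inequality of Janson.

\begin{lemma}[see Theorem 2.1 in~\cite{Jan}]\label{lem:janson}
Let $\xi$ be a sum of $N$ random variables with values in $[0,1]$ which have a dependency graph of maximum degree $\Delta$. Then
\[\Prob(|\xi-\mathbb E\xi|\ge\delta N)\le2\exp(-2\delta^2N/(\Delta+1)).\]
\end{lemma}

The next lemma is a form of the Lov\'asz Local Lemma with a bound on the conditional distribution, as in~\cite{HSS}. We include the short counting proof, in the style of~\cite{WW}. An \emph{assignment} is an event prescribing the values of some variables.

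\begin{lemma}\label{lem:LLL}
Consider finitely many independent finite random variables and a family of forbidden assignments, each involving at most $K$ variables. Let $0<x<1$. Suppose that, for each variable, the probabilities of the forbidden assignments involving it sum to at most $x(1-x)^{K-1}$. Then, with positive probability, no forbidden assignment occurs. Conditioning on this multiplies the probability of any assignment of $j$ variables by at most $(1-x)^{-j}$.
\end{lemma}
\begin{proof}
Let $z(I)$ be the probability that no forbidden assignment within the set of variables $I$ occurs. We show by induction on $|I|$ that $z(I)\ge(1-x)z(I\setminus\{i\})$ for $i\in I$. Summing over the forbidden assignments $F$ within $I$ that involve $i$, we get
\[z(I\setminus\{i\})-z(I)\le\sum_F\Prob(F)\,z(I\setminus\operatorname{supp}F)\le \sum_F\Prob(F)(1-x)^{1-K}z(I\setminus\{i\})\le x\,z(I\setminus\{i\}).\]
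If $I$ consists of all variables, an assignment $F$ has conditional probability at most $\Prob(F)z(I\setminus\operatorname{supp}F)/z(I)$. Both assertions follow.
\end{proof}

Lubetzky and Peres~\cite[Proposition 3.1]{LP} showed that the non-backtracking matrix of a connected non-bipartite $d$-regular graph is unitarily similar to a block-diagonal matrix. Its blocks are $d-1$ (for the constant vector), entries $\pm1$, and triangular $2\times2$ blocks with characteristic polynomial $z^2-\lambda_iz+d-1$, where $\lambda_i$ runs over the non-trivial adjacency eigenvalues. Taking powers gives the following.

\begin{lemma}\label{lem:mix}
For $d\ge3$ and $\gamma\in(0,1)$ there is $\theta<1$ with the following property. Let $E_1,E_2$ be sets of directed edges in an $(n,d,(1-\gamma)d)$-graph. The number of non-backtracking walks of length $r$ with first edge in $E_1$ and last edge in $E_2$ is at most
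\[(d-1)^{r-1}\left(\frac{|E_1||E_2|}{dn}+O(\theta^r)\sqrt{|E_1||E_2|}\right).\]
\end{lemma}

We also need Edmonds' description of the $2$-factor polytope. Here $\partial U$ is the set of edges leaving $U$.

\begin{theorem}[\cite{Edm}; see Chapter 30 of~\cite{Sch}]\label{thm:edmonds}
A graph has a $2$-factor if it has edge weights $y_e\in[0,1]$, summing to $2$ at each vertex, such that for every vertex set $U$ and every $F\subseteq\partial U$ of odd size,
\begin{equation}\label{eq:blossom}
\sum_{e\in\partial U\setminus F}y_e+\sum_{e\in F}(1-y_e)\ge1.
\end{equation}
\end{theorem}

\subsection{Notation and terminology}

Until the end of Section~\ref{sec:halve}, $G$ is as in Theorem~\ref{thm:main} and $V=V(G)$. Implicit constants may depend on $d$ and $\gamma$. Put
\begin{gather*}
b=d-1,\qquad\Lambda=\log\log n,\qquad\eps=\Lambda^{-3},\qquad M=\exp(\sqrt{\log n}),\qquad h_0=\lceil\log_b\Lambda\rceil,\\
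h_3=10h_0,\qquad h_2=1000dh_3,\qquad h_1=1000dh_2,\qquad H=1000dh_1,\qquad\rho=20H.
\end{gather*}
Thus $\rho=O(\log\Lambda)$ and $b^\rho=\Lambda^{O(1)}$. We choose $C(d)$ so that $g\ge b^{5000\rho}$.

Let $\cB(A,j)$ be the set of vertices within distance $j$ of $A$. A cycle is \emph{short} if its length is at most $g$. Only $M^{o(1)}$ vertices lie within distance $g$ of a short cycle. If $O$ is a short cycle, then $\cB(O,g/5)$ spans no other cycle, as otherwise it would span a second short one.

A set is \emph{large} if it has at least $M$ elements. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Balls of radius $O(g)$ have size $M^{o(1)}$. So Lemma~\ref{lem:janson} applies w.o.p., with any $\delta=\Lambda^{-O(1)}$, to sums over large sets of variables that are determined by independent choices within distance $O(g)$. We call this \emph{local concentration}.

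A random set $Z\subseteq V$ is \emph{thin} if, for every fixed $A\subseteq V$, we have $|Z\cap A|=O(\Lambda^{-10}|A|)$ with probability $1-O(\exp(-b^{-10H}|A|))$. A union of boundedly many thin sets is thin. To check thinness, consider a random family of weighted objects in which any given distinct objects all appear with probability at most the product of their weights. For a collection of objects of total weight at most $y/10$,
\begin{equation}\label{eq:objects}
\Prob(\text{at least $y$ of them appear})\le(y/10)^{\lceil y\rceil}/\lceil y\rceil!\le\e^{-y}.
\end{equation}

An \emph{exit} of $X\subseteq V$ is an edge $xu$ with $x\in X$ and $u\notin X$; we call $u$ its \emph{outer end}. The set $X$ is \emph{$h$-clean} if it contains all short cycles and the outer ends of distinct exits are at distance at least $h$ in $G-X$. In that case every cycle with a vertex outside $X$ is longer than $g$, a fact that we invoke with the words ``by girth''.

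\begin{lemma}\label{lem:clean}
Let $X$ be $h$-clean, where $h_0\le h\le H$. Then $X$ has $O(nb^{-h/2})$ exits. Moreover, for $u\notin X$, apart from one outer end nearest to $u$, only $O(b^{j-h/2})$ outer ends lie within distance $j$ of $u$ in $G-X$.
\end{lemma}
\begin{proof}
The balls of radius $a=\lfloor(h-1)/2\rfloor$ in $G-X$ around the outer ends are disjoint full $b$-ary trees. This gives the first statement. All outer ends but a nearest one are at distance at least $h/2$ from $u$, and moving each of them $a$ steps towards $u$ is an injection. This gives the second.
\end{proof}

\section{Separating with \texorpdfstring{$\lceil\log_2n\rceil$}{log n} cycles: proof of Theorems~\ref{thm:random} and~\ref{thm:main}}\label{sec:code}

The following proposition produces one cycle, with the vertices of $R$ left undecided.

\begin{proposition}\label{prop:halve}
Let the vertices of $R\subseteq V$ be at pairwise distance at least $100\rho$. Let $V\setminus R$ be partitioned into \emph{classes}, and each class into large \emph{cells}. In each class $K$, at most one cell is called \emph{loose}, and it has at most $\Lambda^{-4}|K|$ vertices. All other cells are \emph{tight}, and lie at distance at least $100\rho$ from $R$. Then there is $S\subseteq V\setminus R$ with the following properties.
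\begin{enumerate}[\upshape(i)]
\item For every $T\subseteq R$, the set $S\cup T$ is the vertex set of a cycle.
\item For each class $K$, we have $|S\cap K|=\lfloor|K|/2\rfloor$, and there is $\tau$ such that $|S\cap A|=\tau|A|\pm1$ for all tight cells $A$ of $K$. The set $S$ contains between $1/10$ and $9/10$ of each loose cell.
\item Suppose that $R=\emptyset$, that no cell is loose, and that we are given at most $n^2$ large families, each consisting of disjoint ordered pairs of vertices. Then $S$ can be chosen so that, in each family, each of the four patterns of membership in $S$ is shown by at most a proportion $1/2-\eps$ of the pairs.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lceil\log_2n\rceil$, and let $q=\Lambda^{O(1)}$ be a power of two exceeding the size of every ball of radius $200\rho$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, $V$ has an equitable colouring with $q$ colours in which vertices of the same colour are at distance more than $200\rho$. Call two distinct vertices \emph{close} if their distance is less than $100\rho$. Each vertex is close to at most one vertex of each colour. Put
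\[s=\lceil(\log n)^{2/3}\rceil,\qquad L=\lceil\Lambda^5\rceil,\qquad\ell_0=\ell-sqL\ge(1-\eps)\ell.\]

We apply Proposition~\ref{prop:halve} in $\ell$ steps. In each step, a vertex receives the letter $*$ if it is in $R$, the letter $1$ if it is in $S$, and the letter $0$ otherwise. A \emph{class} consists of all vertices with the same colour and the same word so far. The set $R$ will always be a union of classes of one colour, and every vertex will receive exactly $s$ stars in total. By (ii), a class $K$ whose word has $i$ letters other than $*$ satisfies
\begin{equation}\label{eq:size}
2^{\ell-i-1}/q\le|K|\le2^{\ell-i}/q.
\end{equation}
Since $i\le\ell-s$, every class has at least $M^3$ vertices at all times.

\medskip\noindent\emph{Step 1: Spreading the close pairs.}
In the first $\ell_0$ steps, take $R=\emptyset$ and let each class be a single tight cell. The close pairs between two given classes are disjoint, and we apply (iii) to all such families that are large. Since
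\[n(1/2-\eps)^{\ell_0}\le2^{\eps\ell}\e^{-2\eps(1-\eps)\ell}\le1,\]
after these steps there are fewer than $M$ close pairs between any two classes. This remains true as the classes are refined.

\medskip\noindent\emph{Step 2: Collecting stars.}
Divide the remaining steps into $sq$ rounds of $L$ steps, with $s$ rounds for each colour. At the start of a round for colour $c$, give each class of colour $c$ an independent uniform \emph{time} in $[L]$. A vertex close to a vertex of colour $c$ inherits its time. All remaining vertices get independent uniform times. In a class $K$ of another colour, each random choice affects at most $M\le|K|^{1/3}$ vertices. By Hoeffding's inequality, we can fix the times so that each time is held by a proportion $(1+o(1))/L$ of each such class.

In step $j$ of the round, let $R$ consist of the vertices of colour $c$ with time $j$. Every other class of colour $c$ is a single tight cell. Divide each class of another colour into cells according to time, and let the cell of time $j$ be loose. Then no vertex of a tight cell is close to $R$.

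We check the sizes of these cells by induction on $j$. The \emph{share} of a cell is its size divided by the size of its class. Suppose that the loose cell of a class has share $a=\Theta(1/L)$, and that one half of the class receives a proportion $\beta\in[0.1,0.9]$ of it. In that half, up to a relative error $O(1/M)$, the share of time $j$ is multiplied by $2\beta$ and every other share by $(1-2\beta a)/(1-a)$. The latter factor is $1\pm0.85a$, including the error.

Let $a_j$ be the largest share of a time in $[j,L]$ just before step $j$. Then $1/a_1\ge0.95L$ and $1/a_{j+1}\ge1/a_j-0.85$. Hence $a_j\le10/L\le\Lambda^{-4}$ throughout the round. It also follows that every share stays above $0.1(1-8.5/L)^L/L=\Omega(1/L)$, so all cells are large. Thus Proposition~\ref{prop:halve} applies at each step. During the round, each vertex of colour $c$ receives one star and no other vertex receives any.

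\medskip\noindent\emph{Step 3: Replacing the stars.}
Join each vertex to the $2^s$ words in $\{0,1\}^\ell$ obtained by replacing its stars with bits. Two classes of the same colour received the letters $0$ and $1$ at the step where they were separated. So a binary word is joined to at most one class of each colour. By~\eqref{eq:size}, it has degree at most $q\cdot2^s/q=2^s$. Hall's theorem now assigns distinct binary words to the vertices. By (i), the vertices with a $1$ in any given coordinate form the vertex set of a cycle. Therefore $\sh(G)\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
All $d(n)$ above an absolute constant are covered by~\cite[Propositions 3.2 and 3.3]{LS}, so we may assume that $d$ is fixed. By Friedman's theorem~\cite{Fri}, a.a.s.\ $G(n,d)$ is an $(n,d,2\sqrt{d-1}+o(1))$-graph.

In the configuration model, a connected graph with $v$ vertices and $m=O(g)$ edges has at most $d^{O(m)}n^{v-m}$ copies in expectation. So a.a.s.\ there are $d^{O(g)}\le\exp((\log n)^{1/3})$ short cycles. Two short cycles within distance $g$ yield a connected subgraph of minimum degree $2$ with $v+1=m\le3g$. There are $O(g^3)$ such graphs, and a.a.s.\ none of them appears. Theorem~\ref{thm:main} applies.
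\end{proof}

\section{Subdivided expanders in the complement of a clean set}\label{sec:network}

Fix $h\in\{h_1,h_2,h_3\}$. Put $k=10dh$ and $D=\lceil\Lambda^4\rceil$, and let $r$ be an odd integer in $[\Lambda^2,\Lambda^2+2]$. Note that $2^k\ge b^{10h}$, that $rD=o(b^h)$, and that $k=o(r)$.

Let $\mathsf T$ be the complete binary tree with $2^k$ leaves, with each edge subdivided once. Let $E$ be a set of exits of a set $X$. A \emph{hub} is a copy of $\mathsf T$ in $G-X$. A \emph{source} for $xu\in E$ is a copy of $\mathsf T$ in $G-X-u$, together with a path $xuz$ to its root $z$. Hubs and sources are called \emph{nodes}. A vertex of a node is \emph{even} or \emph{odd} according to its distance from the root.

A \emph{network} $N$ for $(X,E)$ is the union of some hubs, one source for each exit in $E$, and some \emph{wires}. The nodes are disjoint outside $X$. The wires are disjoint paths of length $r$ whose interiors avoid $X$ and the nodes. Each node sends $D$ wires, each running from one of its leaves to a leaf of a hub. Thus $N$ has maximum degree $3$ outside $X$. For a set $U$ of nodes, let $\Gamma(U)$ be the set of hubs receiving a wire from $U$.

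\begin{lemma}\label{lem:network}
Let $X$ be $100k$-clean with $|X|=o(n)$, and let $E$ be any set of its exits. There is a random network $N$ for $(X,E)$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} The number $m$ of hubs is even and equals $(1+o(1))b^{-20k}n$. Also, $|E|=o(m)$ and $|V(N)|\le b^{-18k}n$.
\item\label{A2} The set $X'=X\cup V(N)$ is $h$-clean. Every edge outside $N$ which is an exit of $X$, or has an end in $V(N)\setminus X$, is an exit of $X'$.
\item\label{A3} Every set $U$ of nodes satisfies $|\Gamma(U)|\ge\min(10|U|,0.99m)$.
\item\label{A4} There is a random set $Z$, with $\cB(Z,h)$ thin, such that every vertex of $V(N)\setminus(X\cup Z)$ is within distance $3k$ in $G-X$ of the outer end of an exit in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We condition freely on events that hold w.o.p., as this preserves thinness.

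\medskip\noindent\emph{Step 1: The nodes.}
Place the sources arbitrarily, which is possible as $X$ is $100k$-clean. Make each vertex a \emph{seed} independently with probability $p=b^{-20k}$. At each seed at distance more than $10k$ from $X$ and from all other seeds, root a uniformly random copy of $\mathsf T$ as a hub. At each leaf of each node, choose a random edge leaving the node, called a \emph{socket}. In each node, choose $D$ random sockets to be \emph{out-sockets}. The other sockets of the hubs are \emph{in-sockets}.

By Lemma~\ref{lem:clean}, $|\cB(X,10k)|=o(n)$ and $|E|=o(pn)$. By Lemma~\ref{lem:janson}, w.o.p.\ there are $(1+o(1))pn$ hubs. Discard one if their number is odd; this has a negligible effect on the counts below. Now \ref{A1} holds for any choice of wires. Let $\hat X$ be the union of $X$ and the nodes. By their spacing and by girth, $\hat X$ is $5k$-clean.

A path of length $r$ is \emph{admissible} for an out-socket $e$ if it starts with $e$, ends with an in-socket, and its interior lies in $G-\hat X$, at distance more than $10h$ in $G-\hat X$ from the outer ends of all other exits of $\hat X$. Put $\kappa=p2^k/d$.

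\begin{claim}\label{cl:count}
W.o.p.\ the following hold.
\begin{enumerate}[\upshape(a)]
\item For all $x\notin X$ and $j\in[r/3,r]$, there are $O(\kappa b^j)$ paths of length $j$ in $G-X$ from $x$ whose last edge enters a hub by an in-socket. There are $O(pDb^j)$ whose last edge enters a hub by an out-socket.
\item Every out-socket has at least $(1-o(1))\kappa b^{r-1}$ admissible paths.
\end{enumerate}
\end{claim}
\begin{proof}
A given directed edge enters a hub by an in-socket with probability at most $b^{2k}\cdot p\cdot2^k/(db^{2k})=\kappa$. Similarly, it enters by an out-socket with probability at most $pD/d$. These events have dependency degree $b^{O(k)}$, and $b^{r/3}$ exceeds every power of $\log n$. So (a) follows from Lemma~\ref{lem:janson}.

For a directed edge $e$ of $G-X$, let $\cP_e$ be the set of paths of length $r$ in $G-X$ that start with $e$ and whose second half is at distance more than $13k$ from $X$. Call such a path \emph{fine} if its last edge enters a hub by an in-socket and no other hub is within distance $20h$ of its second half. This has probability $(1-o(1))\kappa$. By girth, these events have dependency degree $b^{r/2+O(k)}$. So w.o.p.\ every $\cP_e$ contains $\kappa|\cP_e|-o(\kappa b^r)$ fine paths.

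Now let $e$ be an out-socket. Call a path starting with $e$ and continuing in $G-\hat X$ \emph{bad} if it ends within distance $10h$, in $G-\hat X$, of the outer end of another exit of $\hat X$. By Lemma~\ref{lem:clean}, there are $O(b^{j+20h-2.5k})$ bad paths of length $j\le r$. In particular, almost all non-backtracking walks of length $r$ starting with $e$ avoid $X$. By the same lemma, for $j\ge r/2$ only $O(b^{j-24k})$ paths of length $j$ in $G-X$ starting with $e$ end within distance $13k$ of $X$. Hence $|\cP_e|=(1-o(1))b^{r-1}$.

A fine path is admissible unless it has a bad initial segment of length $j\le r/2+1$. By (a), this excludes only $O(r\kappa b^{r+20h-2.5k})=o(\kappa b^r)$ paths.
\end{proof}

\noindent\emph{Step 2: The wires.}
Fix the nodes. Let $\mu_e$ be the uniform distribution on the admissible paths $x_0x_1\cdots x_r$ for $e$, and call the vertices $x_j$ with $5h<j<r$ \emph{late}. We claim that every vertex $x$ satisfies
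\begin{equation}\label{eq:load}
\sum_e\mu_e(x\text{ is a late vertex})=O(b^{-5h}).
\end{equation}
Count the admissible paths with $x_j=x$. If $j\ge r/2$, there are $O(pDb^j)$ choices for the part before $x$, by Claim~\ref{cl:count}(a) for hubs and Lemma~\ref{lem:clean} for sources. There are at most $b^{r-j}$ choices for the rest. If $j<r/2$, these two numbers are $O(1+b^{j-2.5k})$ and $O(\kappa b^{r-j})$. By Claim~\ref{cl:count}(b), the sum in~\eqref{eq:load} is $O(rD2^{-k}+b^{-5h}+rb^{-2.5k})$, as claimed.

Two admissible paths for different out-sockets \emph{conflict} if their interiors are within distance $2h$ in $G-\hat X$. By admissibility, this can only happen at late vertices. By~\eqref{eq:load}, the paths conflicting with a given one have total mass $O(rb^{-3h})=o(1)$. Choose a path from each $\mu_e$ independently, condition on having no conflicts, and take the chosen paths as wires. By Lemma~\ref{lem:LLL} with $K=2$ and $x=10^{-3}$, this is possible. Moreover, any given paths $P$ all appear with probability at most the product of the weights $1.002\mu_e(P)$. Property~\ref{A2} follows from the cleanliness of $\hat X$, admissibility, the absence of conflicts, and girth.

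\medskip\noindent\emph{Step 3: Expansion.}
Let $U$ be a minimal set violating~\ref{A3}, and put $u=|U|$ and $W=\Gamma(U)$. By minimality, the $Du$ wires sent by $U$ form a connected multigraph on $U\cup W$, which has at most $11u$ nodes. If $u\le\log n$, this multigraph has a cycle of length $O(\Lambda)$. This gives a cycle of length $O(r\Lambda)<g$ in $G-X$, which is impossible.

If $u>\log n$, connectivity leaves at most $nb^{O(ru)}=\e^{O(ru)}$ choices for $(U,W)$. Fix one. By Lemma~\ref{lem:mix} and Claim~\ref{cl:count}(b), the average of $\mu_e(\text{the path ends in }W)$ over the out-sockets $e$ of $U$ is at most
\[(1+o(1))\frac{2^k|W|}{\kappa dn}+O(\theta^r2^k/\kappa)\le0.991.\]
By the AM--GM inequality, all wires from $U$ end in $W$ with probability at most $(1.002\cdot0.991)^{Du}\le0.994^{Du}$. Since $D/r\to\infty$, a union bound gives \ref{A3} w.o.p.

\medskip\noindent\emph{Step 4: Thinness.}
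Let $Z$ consist of the late vertices of the wires and the balls of radius $3k$ around the seeds. All other vertices of $N-X$ are as required in~\ref{A4}. Fix $A\subseteq V$. By~\eqref{eq:load}, the paths with a late vertex in $\cB(A,h)$ have total weight $O(b^{-4h}|A|)$, and each contributes $O(rb^h)$ vertices to $\cB(Z,h)$. The possible seeds in $\cB(A,4k)$ have total weight $O(b^{-16k}|A|)$, and each contributes $O(b^{4k})$ vertices. Apply~\eqref{eq:objects} with $y=b^{-3h}|A|$ and with $y=b^{-10k}|A|$. Since $b^h\ge\Lambda^{10}$, the set $\cB(Z,h)$ is thin.
\end{proof}

\section{Absorbing an arbitrary family of paths}\label{sec:absorber}

Let $X_0$ be $H$-clean. A \emph{port} is a vertex $a\in X_0$ equipped with a \emph{stem} and a \emph{tooth}. The stem is an exit at $a$. The tooth is a path from $a$ that stays in $X_0$ until its last edge, which is an exit other than the stem. Teeth of different ports must be disjoint.

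\begin{proposition}\label{prop:absorber}
Let $X_0$ be an $H$-clean set of size $o(n)$ with a collection of ports. There are random sets $S_0$, $X$ and $Z$, with $S_0\cup X_0\subseteq X$, such that the following hold.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} The set $X$ is $h_3$-clean, and $S_0\cap X_0$ consists of the vertices of the teeth in $X_0$.
\item\label{B2} Let $\cP$ be any family of disjoint paths, each joining two ports and having a non-empty interior that avoids $S_0$. Then $S_0\cup V(\cP)$ is the vertex set of a cycle.
\item\label{B3} The set $\cB(Z,2h_0)$ is thin. Every vertex of $X\setminus(X_0\cup Z)$ is within distance $H/2$ in $G-X_0$ of the outer end of a stem or a tooth.
\end{enumerate}
\end{proposition}

\subsection{Three uses of a network}

In this subsection, $N$ is a network given by Lemma~\ref{lem:network}. Its \emph{node graph} has the nodes as vertices and the wires as edges. It is simple, by girth.

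\begin{lemma}\label{lem:matching}
The hubs together with any even number of sources induce a subgraph of the node graph with a perfect matching.
\end{lemma}
\begin{proof}
This subgraph has even order $(1+o(1))m$. If it has no perfect matching, Tutte's theorem gives a set $W$ whose removal leaves at least $|W|+2$ components. Let $U$ be the union of all but a largest one. Then $|U|>|W|$ and $\Gamma(U)\subseteq U\cup W$, so \ref{A3} gives $|U|+|W|\ge0.99m$. Hence all components have at most $0.02m$ nodes, and $|W|\le0.51m$. Some union $U'$ of components has between $0.1m$ and $0.12m$ nodes. Then $|\Gamma(U')|\le0.63m$, contradicting~\ref{A3}.
\end{proof}

Put $\lambda=(\log n)^2$.

\begin{lemma}\label{lem:switches}
The graph $N-X$ contains disjoint even cycles of length at most $\lambda$, with at least $m/10$ vertices in total. Moreover, each of their vertices has a pendant path of length one or two ending with an exit of $X'$. These paths are disjoint and meet the cycles only in their first vertices.
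\end{lemma}
\begin{proof}
Suppose that fewer than $m/10$ hubs have been used. Among the others, take four sets of size $\lceil m/10\rceil$ and a set $W$ of size $\lfloor0.49m\rfloor$, all disjoint. By~\ref{A3}, the four sets send at least $1.9m$ wires to $W$. This bipartite graph has average degree at least $4$, so it has a cycle of length $O(\log n)$. Since the leaves of a hub are at even distances, we obtain an even cycle of length $O(r\log n)\le\lambda$ in $N$. Repeat with the unused hubs.

By~\ref{A2}, a vertex of degree $2$ in $N-X$ on one of these cycles is incident to an exit. A vertex of degree $3$ has an odd neighbour in its hub that is off the cycle. This neighbour is incident to an exit and is adjacent to no other vertex of the cycles.
\end{proof}

The third lemma uses the Friedman--Pippenger method~\cite{FP} with roll-backs, as in~\cite{DKN,Mon}.

\begin{lemma}\label{lem:link}
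The following operation can be repeated as long as the paths found so far meet at most $m/4$ hubs. Given disjoint sets $A,A'\subseteq E$, each of $j\ge1$ unused exits, choose one exit from each and join their outer ends by a path in $N-X$. This path is disjoint from the earlier ones and meets $O(\log(2n/j))$ hubs.
\end{lemma}
\begin{proof}
We maintain a forest $F$ in the node graph, rooted at the sources and directed along the wires. Each node $v$ has $c(v)\le2$ children, where $c(v)=0$ outside $F$. The invariant is that every set $U$ of at most $m/5$ nodes satisfies
\[\psi(U):=|\Gamma(U)\setminus V(F)|-\sum_{v\in U}(2-c(v))\ge0.\]
By~\ref{A3}, this holds when $F$ consists of the sources alone. Deleting a non-root leaf preserves it.

Suppose that $F$ has at most $m/2$ hubs, and let $v\in V(F)$ have $c(v)<2$. By~\ref{A3}, $\psi(U)>0$ when $m/10\le|U|\le m/5$. Since $\psi$ is submodular, the sets $U$ with $|U|<m/10$ and $\psi(U)=0$ are closed under unions. Let $U_0$ be the largest such set avoiding $v$. As $\psi(U_0\cup\{v\})\ge0$, the node $v$ sends a wire to a hub outside $V(F)\cup\Gamma(U_0)$. Adding this hub as a child of $v$ preserves the invariant.

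To perform the operation, grow trees breadth-first from the sources of $A$ and of $A'$, until each side has $\lceil m/10\rceil$ hubs. The depth is $O(\log(2n/j))$. By~\ref{A3}, a wire joins the two sides. Keep the two root paths leading to this wire and delete the other new hubs.
\end{proof}

\subsection{Constructing the absorber}

We now start the proof of Proposition~\ref{prop:absorber}. We apply Lemma~\ref{lem:network} three times, with $h=h_1,h_2,h_3$, each time to the set produced by the previous application. The relations between $H,h_1,h_2,h_3$ provide the required cleanliness. We use the subscripts $1,2,3$ for the resulting objects.

The network $N_1$ is built for $X_0$ and the stems. Its only vertices in $X_0$ are the ports, which have degree one in it. To each other vertex $v$ of $N_1$, attach $3-\deg_{N_1}(v)$ exits as pendant edges. Let $Q_0$ consist of these exits and the last edges of the teeth.

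The network $N_2$ has no sources. We call the cycles given by Lemma~\ref{lem:switches} \emph{switches}, and identify each vertex of a switch with the exit at the end of its pendant path. A \emph{state} of a switch is one of its two perfect matchings.

The \emph{terminals} are the elements of $Q_0$ and the vertices of the switches. By~\ref{A2}, they are all still exits, and we build $N_3$ for them. To \emph{link} two terminals is to join them using Lemma~\ref{lem:link} in $N_3$. Put
\[X=X_0\cup V(N_1)\cup V(N_2)\cup V(N_3),\qquad Z=\cB(Z_1\cup Z_2,3k_3+1)\cup Z_3.\]
Then $X$ is $h_3$-clean, and \ref{B3} follows from~\ref{A4}.

\begin{claim}\label{cl:pairing}
Let $\cP$ be a family of disjoint paths between ports, whose interiors are non-empty and avoid $N_1$, its pendant edges and the teeth. The union of $N_1$, its pendant edges, the teeth and $\cP$ is spanned by disjoint paths whose ends are exactly the outer ends of $Q_0$.
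\end{claim}
\begin{proof}
Call a port \emph{active} if it is an end of a path in $\cP$. By Lemma~\ref{lem:matching}, there is a perfect matching on the hubs and the sources of the active ports. In each wire of this matching, take the perfect matching of the whole wire. In each other wire, take the perfect matching of its interior. Both exist as $r$ is odd.

Deleting any even vertex from a node leaves a forest with a perfect matching: root the node at that vertex and match each odd vertex to its child. Apply this to the one leaf already matched, or to the port if the node is the source of an inactive port. We obtain a matching in $N_1$ that covers everything except the inactive ports.

In the union from the statement, these covered vertices have degree $3$, the outer ends of $Q_0$ have degree $1$, and all other vertices have degree $2$. Delete the matching. Every edge of $N_1$ and every path of $\cP$ has an end with a pendant edge or a tooth, so no component is a cycle.
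\end{proof}

The paths in Claim~\ref{cl:pairing} define a pairing $\sigma$ of $Q_0$. It remains to choose some switches, and to link every terminal of $Q_0$ and of these switches exactly once, so that the following holds.
\begin{quote}
$(*)$\quad For every pairing $\sigma$ of $Q_0$, there are states of the chosen switches which, together with $\sigma$ and the links, form a single cycle.
\end{quote}
Indeed, let $S_0$ consist of the vertices of $N_1$, the teeth, the chosen switches with their pendant paths, and the links. This set does not depend on $\cP$ or on the states. Replacing each edge of the cycle in $(*)$ by the path it represents gives~\ref{B2}, and \ref{B1} is clear.

\subsection{Reducing the number of terminals}

\begin{claim}\label{cl:reduce}
Let $Q$ be a set of unlinked terminals, of even size between $n/(\log n)^5$ and $|Q_0|$. We can choose new switches with $O(\Lambda^3|Q|)$ vertices, and links among their terminals and $Q$ meeting $O(\Lambda^7|Q|)$ hubs, such that the following hold.
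\begin{enumerate}[\upshape(a)]
\item The set $Q'$ of terminals left unlinked in $Q$ and in the new switches has size at most $0.6|Q|$.
\item For every pairing $\sigma$ of $Q$, there are states of the new switches which, together with $\sigma$ and the new links, form no cycle. They therefore form disjoint paths, which define a pairing of $Q'$.
\end{enumerate}
\end{claim}

We check at the end of the section that we do not run out of switches or hubs.

\begin{proof}
Put $J=\lceil\Lambda^3\rceil$ and $I=\lceil\Lambda^2\rceil$. Label the vertices of each switch alternately as \emph{inputs} and \emph{outputs}. Form $J$ layers of new switches, each with between $|Q|$ and $|Q|+\lambda$ inputs. On each switch in layer $J$, \emph{mark} half of the outputs, rounded down, so that no input has two marked neighbours.

We link $Q$ to the inputs of layer $1$, the outputs of each layer $i<J$ to the inputs of layer $i+1$, and the marked outputs to each other. In each of these $J+1$ tasks, we stop when one side has at most $|Q|/(100J)$ unlinked terminals. Switches are longer than $g$, so at most $0.51|Q|$ outputs of layer $J$ are unmarked. This gives (a).

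Let $\mathcal G$ be the multigraph formed by the new switches and the links between them. We keep its girth above $4J$ as follows. At most $\lambda^{4J+1}$ terminals lie on switches at distance less than $4J$ in $\mathcal G$ from a given switch. So, while a task continues, we can choose $j=\lfloor|Q|/(200J\lambda^{4J+1})\rfloor$ unlinked terminals on each side such that no link between the two sets creates a cycle of length at most $4J$. We apply Lemma~\ref{lem:link} to these sets. Each link meets $O(J\Lambda)$ hubs, and there are $O(J|Q|)$ links.

Fix $\sigma$ and choose the states independently and uniformly. Starting from a terminal in $Q$, follow links and states alternately. The resulting path climbs the layers, crosses a link between marked outputs and descends to $Q$, unless it stops in $Q'$. If it returns to $Q$, we call it a \emph{pass}. A pass meets $2J$ different switches. Every cycle consists of passes alternating with edges of $\sigma$.

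By the girth of $\mathcal G$, at most one possible pass joins two given terminals, and at most one climbing route joins a given terminal to a given switch. For the same reason, a pass and a route with no common link have at most one common switch.

Suppose that we have exposed at most $I$ passes, together with the states of their switches, and that we start from a terminal of $Q$ on none of them. A route consistent with the exposed states shares no link with these passes, so it meets at most $I$ exposed switches. Hence the new path is a pass with a prescribed other end with probability at most $2^{I-2J}$. Also, its climb reaches an exposed switch of layer $J$ with probability at most $2I\cdot2^{I+1-J}$. If it reaches an unexposed one, it stops at an unmarked output with probability at least $1/2$. So the new path is a pass with probability at most $2/3$.

Now fix a vertex $y$ of a switch, and expose the path through $y$, first in the descending direction. If this reaches $x\in Q$, at most $J$ states have been exposed. So the path is a pass from $x$ to $\sigma(x)$ with probability at most $2^{-J}$. Continue along $\sigma$ in either direction, using the previous paragraph. The probability that $y$ lies on a cycle with at most $I$ passes, or on one of $I$ distinct consecutive passes, is at most
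\[I2^{-J}+2(2/3)^{\lfloor I/2\rfloor}=\e^{-\Omega(\Lambda^2)}.\]

For each possible cycle with at most $I$ passes, and each possible sequence of $I$ distinct consecutive passes, forbid the assignment of states that creates it. Each forbidden assignment involves at most $K=2JI$ switches. In any outcome, a vertex lies on at most $I$ forbidden configurations. So the probabilities of the assignments involving a given switch sum to at most $\lambda I\e^{-\Omega(\Lambda^2)}\le1/(\e K)$, where we used $\lambda=\e^{2\Lambda}$. Lemma~\ref{lem:LLL} with $x=1/K$ gives states avoiding all of them. This proves (b).
\end{proof}

\subsection{Closing the cycle: proof of Proposition~\ref{prop:absorber}}

Apply Claim~\ref{cl:reduce} repeatedly, starting from $Q_0$, until the set of unlinked terminals is $Q=\{x_1,y_1,\ldots,x_t,y_t\}$ with $2t<n/(\log n)^5$. By (b), we have $t\ge1$, and it suffices to achieve $(*)$ for $Q$ in place of $Q_0$.

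We turn $t-1$ new switches into comparators, much as in~\cite{HMMP}. Suppose that the two states pair up the unlinked terminals of a switch along an alternating cycle $c_0c_1c_2\cdots$ of length at least six. Link $c_1$ to $c_3$. In one state, this joins $c_0$ to $c_2$, and in the other it joins $c_2$ to $c_4$. Neither state closes a cycle, and the alternating cycle has become shorter by two. Repeat until four terminals remain. Each state now covers the switch by two paths, and the two states pair the four terminals differently.

Fix a default state for each comparator. For each $i\in[t]$, use links to form a path from $x_i$ to $y_i$ through the second path of comparator $i-1$ and the first path of comparator $i$, where these exist. With any pairing of $Q$, these $t$ paths form disjoint cycles. Go through the comparators in order. Whenever the two paths of a comparator lie on different cycles, change its state; this merges the two cycles. At the end a single cycle remains, which proves $(*)$.

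Finally, the number of vertices in the chosen switches and the number of hubs met by links are both
\[O\big(\Lambda^7|Q_0|+t\lambda\log n\big)=O\big(\Lambda^7b^{-18k_1}n+n/(\log n)^2\big).\]
By~\ref{A1}, this is $o(m_2)$ and $o(m_3)$. So Lemmas~\ref{lem:switches} and~\ref{lem:link} supply everything that we used.\qed

\section{Halving all classes with one cycle: proof of Proposition~\ref{prop:halve}}\label{sec:halve}

\subsection{A \texorpdfstring{$2$}{2}-factor outside a clean set}

\begin{lemma}\label{lem:factor}
If $X$ is $h_0$-clean, then $G'=G-X$ has a $2$-factor.
\end{lemma}
\begin{proof}
Call the outer ends \emph{deficient}. They have degree $d-1$ in $G'$, and all other vertices have degree $d$. In $G'$ and in its bipartite double cover, deficient vertices are at distance at least $h_0$. So a connected set with $j\ge2$ deficient vertices has at least $jh_0/3$ vertices. Both $G$ and its double cover have second eigenvalue at most $(1-\gamma)d$. Hence, in either graph, a set $U$ of at most half the vertices has $|\partial U|\ge\gamma d|U|/2$.

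In the double cover of $G'$, give capacity $1/d$ to the edges at deficient vertices and $0.9/d$ to the others. We seek a flow in which each deficient vertex on the left sends $2/d$ and each deficient vertex on the right receives $2/d$. By the max-flow min-cut theorem, it suffices to show that a connected set $U$, with $|U|\le n$ and $j\ge1$ deficient vertices, has boundary capacity at least $2j/d$. If $|U|=1$, the capacity is $(d-1)/d$. If $j=1$ and $U$ induces a larger tree, at least three edges leave it. Otherwise $|U|\ge jh_0/3$, and at least $\gamma d|U|/2-j\ge3j$ edges leave it. So the flow exists.

Give each edge of the cover the weight $2/d$ plus its flow from left to right. For $e\in E(G')$, let $y_e$ be the average weight of its two lifts. Then $y_e\in[0,1]$, and the weights sum to $2$ at each vertex. Moreover, $\min(y_e,1-y_e)\ge0.1/d$ if $e$ has no deficient end.

It suffices to check~\eqref{eq:blossom} for connected $U$ with $|U|\le n/2$. For a single vertex, the left side is $2+|F|-2\sum_{e\in F}y_e\ge1$. If $U$ induces a larger tree, split it along an edge $e$, and add $e$ to $F$ for the part that has an even number of edges of $F$. Summing the two inequalities given by induction yields~\eqref{eq:blossom}. Otherwise $|U|>g$, and $U$ together with its neighbours contains $O(|U|/h_0)$ deficient vertices. So at least $10d$ edges leaving $U$ have no deficient end, and~\eqref{eq:blossom} holds again. Theorem~\ref{thm:edmonds} completes the proof.
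\end{proof}

\subsection{Proof of Proposition~\ref{prop:halve}}

Put
\[\varphi=b^{-200\rho},\qquad t_1=b^{100\rho},\qquad t_2=b^{1000\rho},\qquad\pi=1/2+10\eps.\]
A \emph{test set} is a cell, or the set of first or of second entries of a family from (iii). There are $O(n^2)$ test sets, and all are large.

\medskip\noindent\emph{Step 1: The ports and the absorber.}
Select independently, with probability $\varphi$, each vertex of a tight cell that is at distance more than $g$ from the short cycles. Let $R'$ consist of the selected vertices with no other selected vertex within distance $100\rho$. W.o.p.\ $|R'\cap A|=(1+o(1))\varphi|A|$ for every tight cell $A$. The vertices of $R^+=R\cup R'$ are at pairwise distance at least $100\rho$.

Next, make each vertex a \emph{candidate} independently with probability $b^{-10H}$. Give each candidate two distinct random incident edges as its stem and tooth. Let $Y$ consist of the candidates at distance more than $2H$ from the other candidates, and more than $3H$ from $R^+$ and from the short cycles. The vertices of $Y$ are ports.

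We also make two neighbours of each $v\in R^+$ into ports.
\begin{itemize}
\item If $v$ is at distance more than $2H$ from the short cycles, choose two neighbours uniformly at random.
\item If $v$ is within distance $2H$ of a short cycle $O$ but not on it, choose two neighbours farther from $O$.
\item If $v$ lies on a short cycle $O$, choose one neighbour off $O$ and one neighbour $a$ on $O$.
\end{itemize}
In the last case, the stem of $a$ is an edge leaving $O$. Its tooth follows $O$ for one edge away from $v$ and then leaves $O$. For all other ports next to $v$, the stem and the tooth are two edges not containing $v$.

Let $X_0$ consist of $R^+$, the ports, the short cycles, and the shortest paths from $v$ to $O$ in the second case. The components of $G[X_0]$ are at distance more than $H+1$ from each other. The ball of radius $H$ around a component spans no cycle, apart from the short cycle inside that component, if there is one. So $X_0$ is $H$-clean, and w.o.p.\ $|X_0|=o(n)$.

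Apply Proposition~\ref{prop:absorber} to obtain $S_0$, $X$ and $Z$. By~\ref{B1}, $S_0\cap R^+=\emptyset$. By~\ref{B3}, apart from $M^{o(1)}$ vertices near short cycles,
\[\cB(X,2h_0)\subseteq\cB(R,H)\cup\cB(R'\cup Y,H)\cup\cB(Z,2h_0).\]
The last two sets are thin; for the middle one, use~\eqref{eq:objects} with $y=b^{-5H}|A|$. Call a vertex \emph{eligible} if it lies in a tight cell and outside $\cB(X,2h_0)$. W.o.p.\ all but a proportion $O(\Lambda^{-10})$ of each test set other than a loose cell is eligible.

Consider a vertex $u$ of a loose cell, at distance more than $g$ from the short cycles. At most one $v\in R$ is within distance $H$ of $u$. With probability $(d-2)/d\ge1/3$, neither port of $v$ lies on the shortest path from $v$ to $u$. In that case, or if there is no such $v$, \ref{B3} shows that $u\notin X$ unless $u\in Z\cup\cB(R'\cup Y,H)$. By local concentration and thinness, w.o.p.
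\begin{equation}\label{eq:loose}
|A\setminus X|\ge(1/3-o(1))|A|\quad\text{for every loose cell }A.
\end{equation}

\medskip\noindent\emph{Step 2: Tuning.}
For a class $K$ with loose cell $K^*$ (empty if there is none), put
\[\tau_K=\frac{|K|/2-|S_0\cap K^*|-\pi|K^*\setminus X|}{|K\setminus K^*|}=\frac12+o(\eps).\]
For a tight cell $A\subseteq K$ with set of eligible vertices $A'$, define $w_A$ by
\begin{equation}\label{eq:tune}
|S_0\cap A|+\tfrac12|R'\cap A|+\pi\big(|A\setminus X|-w_A|A'|\big)=\tau_K|A|.
\end{equation}
Then $w_A=1-\tau_K/\pi+O(\Lambda^{-10})=(20+o(1))\eps$.

Select each vertex independently with probability $\Lambda^{-2}$. Keep the eligible selected vertices that have no other selected vertex within distance $h_0+1$. An eligible vertex is kept with probability $(1-o(1))\Lambda^{-2}$. By further independent deletions, we obtain a set $W$ that contains each vertex of $A'$ with probability exactly $w_A$. W.o.p.
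\begin{equation}\label{eq:W}
|W\cap A|=w_A|A'|\pm\varphi^2|A|\quad\text{for every tight cell }A.
\end{equation}
The set $X\cup W$ is $h_0$-clean. Put $G'=G-(X\cup W)$.

\medskip\noindent\emph{Step 3: Reaching the ports.}
A \emph{route} from $v\in V(G')$ is a path of length at most $2\rho$ from $v$ to $Y$ whose vertices, except the last, lie in $G'$. Call $u\in V$ \emph{safe} if, on every path of $G'$ with $t_1$ vertices that starts in $\cB(u,2\rho)$, at least $t_1/4$ vertices have a route.

\begin{claim}\label{cl:safe}
W.o.p.\ all but a proportion $\varphi^2$ of each test set is safe.
\end{claim}
\begin{proof}
Condition on $R'$. Call $v$ \emph{ordinary} if it is at distance more than $10\rho$ from $R^+$ and from the short cycles. Regard $\cB(v,3\rho)$ as a tree rooted at such a vertex $v$. A vertex $w$ at depth $\rho$ is \emph{promising} if there is a descending path of length $\rho$ from $w$ to some $y\in Y$ which avoids $\cB(Y\setminus\{y\},H)$ and whose last edge is neither the stem nor the tooth of $y$. Fix one such path, and call $w$ \emph{open} if this path, without $y$, avoids $Z\cup W$. By~\ref{B3}, it then lies in $G'$.

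An ordinary vertex $v$ is \emph{obscured} if fewer than half of the vertices at depth $\rho$ are open. For $v\in V(G')$, Lemma~\ref{lem:clean} shows that the proportion of paths of length $\rho$ from $v$ that meet $X\cup W$ is at most $1/d+O(\rho b^{-h_0/2})<1/2$. So every ordinary vertex of $G'$ that is not obscured has a route.

Each $w$ is promising with probability $1-o(1)$. Indeed, with this probability, one of its $b^{20H}$ descendants at distance $\rho$ is a candidate with a suitable stem and tooth. Given the first such candidate, another candidate lies within distance $2H$ of the path to it with probability $O(\rho b^{-8H})$.

Let $U$ be a set of ordinary vertices at pairwise distance at least $5\rho$, and consider the $N\ge|U|b^\rho$ vertices at depth $\rho$ below them. The events of being promising have dependency degree $O(b^{6H})$. By Lemma~\ref{lem:janson}, at least $4N/5$ of them occur, except with probability $O(\exp(-Nb^{-10H}))$. Now condition on $X_0$ and the ports. The fixed paths are disjoint. The set $Z$ is thin, and $W$ lies in a binomial random set of density $\Lambda^{-2}$. So, except with probability $O(\exp(-Nb^{-10H}))$, the set $Z\cup W$ meets only $O(\rho N/\Lambda)=o(N)$ of these paths. Therefore
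\begin{equation}\label{eq:obscured}
\Prob(\text{all vertices of $U$ are obscured})=O\big(\exp(-|U|b^{10H})\big).
\end{equation}

Let $u$ be unsafe and at distance more than $g$ from the short cycles. A path witnessing this is a shortest path in $G$. By the spacing of $R^+$, at most $t_1/4$ of its vertices are not ordinary. So at least $t_1/2$ are obscured, and at least $t_1/(10\rho)$ of these are at pairwise distance at least $5\rho$. Given $u$, there are $\e^{O(t_1)}$ choices for this last set.

Put $j=\lceil\log n\rceil$. By~\eqref{eq:obscured}, any $j$ vertices at distance more than $g$ from the short cycles and more than $4t_1$ from each other are all unsafe with probability at most $\e^{-jt_1}$. A test set $A$ with more than $\varphi^2|A|$ unsafe vertices contains at least $(\varphi^2|A|/2)^j$ such unsafe $j$-tuples. By Markov's inequality, this has probability at most $(2\varphi^{-2}\e^{-t_1})^j=n^{-\omega(1)}$.
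\end{proof}

\noindent\emph{Step 4: The bulk of the cycle.}
Fix all choices made so far. Fix a $2$-factor of $G'$, using Lemma~\ref{lem:factor}, and a route for every vertex that has one. Cut each edge of the $2$-factor independently with probability $1/t_2$, and call the resulting components \emph{segments}. Colour each segment with at most $t_2^2$ vertices black with probability $\pi$, independently. All other segments are white. Black segments are paths, by girth.

Flag each vertex independently with probability $b^{-10\rho}$. A black vertex $v$ with a route is a \emph{gate} if it is the only flagged vertex in $\cB(v,5\rho)$ and its route meets no black segment other than its own.

For each black segment with at least two gates, take the subpath between its two extreme gates together with their routes. By girth, this is a tree, and we keep the path in it between the two ports. The kept paths are disjoint, since routes of different gates are disjoint and avoid other black segments. Let $S_1$ be the set of their interior vertices. By~\ref{B2}, applied to these paths and to the paths of length two through the vertices of $T$,
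\begin{equation}\label{eq:cycle}
S_0\cup S_1\cup T\text{ is the vertex set of a cycle for every }T\subseteq R^+.
\end{equation}

\begin{claim}\label{cl:black}
Let $u\in V(G')$ be safe. With probability at least $1-\varphi^2$, we have $u\in S_1$ if and only if $u$ is black.
\end{claim}
\begin{proof}
Let $v\in\cB(u,2\rho)\cap V(G')$. With probability $1-O(t_1/t_2)$, no cut is within $t_1$ steps of $v$ along the $2$-factor. Condition on such cuts and on $v$ being black. On either side of $v$, its segment contains at least $t_1/(100\rho)$ vertices with routes that are at distance at least $20\rho$ from $v$ and from each other. By girth, no other segment with at most $t_2^2$ vertices meets two of these routes. So these vertices are gates independently, each with probability at least $b^{-10\rho}3^{-2\rho}/2\ge b^{-15\rho}$.

Hence, except with probability $O(t_1/t_2)$, either $v$ is white or it has gates on both sides at distance at least $20\rho$. In the latter case, $v\in S_1$ and $v$ is not an extreme gate. A white vertex lies in $S_1$ only if it is within distance $2\rho$ of an extreme gate. The claim follows by a union bound over $v$, since $b^{2\rho}t_1/t_2=o(\varphi^2)$.
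\end{proof}

Each vertex of $G'$ is black with probability $\pi-O(1/t_2)$. Its membership in $S_1$ is determined by choices within distance $O(t_2^2)$, if the colour of each segment is drawn at its first vertex in a fixed orientation. So Claims~\ref{cl:safe} and~\ref{cl:black} and local concentration give, w.o.p.,
\begin{equation}\label{eq:bulk}
|S_1\cap A|=\pi|A\cap V(G')|+O(\varphi^2|A|)\quad\text{for every test set }A.
\end{equation}

\medskip\noindent\emph{Step 5: The final correction.}
We take $S=S_0\cup S_1\cup T'$ for some $T'\subseteq R'$, so (i) follows from~\eqref{eq:cycle}. Loose cells avoid $R'$ and $W$. By~\eqref{eq:loose} and~\eqref{eq:bulk}, both $S$ and its complement contain at least a proportion $1/6-o(1)$ of each loose cell.

For a class $K$, let $\tau$ be the proportion of $K\setminus K^*$ that $S$ must contain in order to have $|S\cap K|=\lfloor|K|/2\rfloor$. By~\eqref{eq:bulk}, $\tau=\tau_K+O(\varphi^2)$. Round the numbers $\tau|A|$, for the tight cells $A$ of $K$, to integers $n_A$ with the same sum. By~\eqref{eq:tune}, \eqref{eq:W} and~\eqref{eq:bulk},
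\[n_A-|(S_0\cup S_1)\cap A|=\tfrac12|R'\cap A|+O(\varphi^2|A|).\]
This lies between $0$ and $|R'\cap A|$. Put that many vertices of $R'\cap A$ into $T'$. This proves (ii).

Finally, consider a family from (iii). In all but a proportion $o(\eps)$ of its pairs, both vertices are eligible and safe. Two eligible vertices both avoid $W$ with probability $1-(40+o(1))\eps$. Two vertices of $G'$ are both black with probability between $\pi^2-o(1)$ and $\pi$. Apply local concentration in Step 2 and again in Step 4. W.o.p.\ the proportion of pairs with both entries in $S$ is at least $1/5$ and at most
\[\pi(1-40\eps)+o(\eps)\le1/2-9\eps.\]
In the same way, $S$ contains a proportion $\pi(1-20\eps)+o(\eps)=1/2+o(\eps)$ of the first entries, and of the second entries. By inclusion--exclusion, each of the other three patterns also has proportion at most $1/2-\eps$. This proves (iii).\qed

\section{Separating dense graphs: proof of Theorem~\ref{thm:dirac}}\label{sec:dirac}

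We use a theorem of Nash-Williams~\cite{NW}: a $2$-connected graph on $N$ vertices is Hamiltonian if its minimum degree is at least $(N+2)/3$ and at least its independence number. We also use two consequences of the degree conditions of P\'osa~\cite{Pos} and of Moon and Moser~\cite{MM}. Let $G$ have $N$ vertices and minimum degree $\Omega(N)$. If $G$ misses only $o(N^2)$ edges of the complete graph, it is Hamiltonian. If $G$ is bipartite, with parts differing in size by at most one, and misses only $o(N^2)$ edges between the parts, it has a Hamilton path.

The case distinction below is the usual one for Dirac graphs; see~\cite{KLS}, and~\cite{DKM} for its use with random induced subgraphs.

\begin{lemma}\label{lem:transversal}
Let $n$ be sufficiently large and let $G$ be an $n$-vertex graph with $\delta(G)\ge(n-1)/2$. For any $\lfloor n/2\rfloor$ disjoint pairs of vertices, some path in $G$ contains exactly one vertex of each pair.
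\end{lemma}
\begin{proof}
Suppose that there are counterexamples with $n\to\infty$; we pass to subsequences as needed. A \emph{transversal} contains exactly one vertex of each pair, and possibly the unpaired vertex. Let $e(A,B)$ count the ordered adjacent pairs in $A\times B$. By the bounded differences inequality, a random transversal $S$ a.a.s.\ satisfies
\[|S\cap A|=|A|/2+o(n),\qquad e(S\cap A,S\cap B)=e(A,B)/4+o(n^2)\]
for all $A,B$ in any given family of polynomially many sets. Fix such an $S$ for the sets $V(G)\setminus N(v)$ and their pairwise intersections.

The graph $G[S]$ has minimum degree at least $n/4-o(n)$ and is not Hamiltonian. By the theorem of Nash-Williams, there are $A_0,B_0\subseteq S$ of size at least $n/4-o(n)$, either disjoint or equal, with $e(A_0,B_0)=0$. Take $u\in A_0$ and $v\in B_0$. Up to $o(n)$ vertices, $S\setminus N(v)$ equals $A_0$ and $S\setminus N(u)$ equals $B_0$. So $V(G)\setminus N(v)$ and $V(G)\setminus N(u)$ have size $n/2+o(n)$, have $o(n^2)$ edges between them, and are almost disjoint or almost equal. We obtain a partition $V(G)=A\cup B$, with parts of size $n/2+o(n)$, such that $e(A,B)=o(n^2)$ or $e(A,A)=o(n^2)$.

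\medskip\noindent\emph{Case 1: $e(A,B)=o(n^2)$.}
By the degree condition, each part misses only $o(n^2)$ edges. Move the $o(n)$ vertices with fewer than $n/5$ neighbours in their own part to the other part. Now every vertex has at least $n/6$ neighbours in its own part.

Suppose that some edge between $A$ and $B$ is not one of the pairs. Take a random transversal and modify it to contain this edge. Both of its parts induce Hamiltonian graphs, and the edge joins the two cycles into the required path.

Otherwise, let $|A|\le|B|$. Each vertex of $A$ has a neighbour in $B$, which must be its partner. So some transversal lies inside $B$. It omits only $o(n)$ vertices of $B$, and hence induces a Hamiltonian graph.

\medskip\noindent\emph{Case 2: $e(A,A)=o(n^2)$.}
Now only $o(n^2)$ edges between $A$ and $B$ are missing. After moving $o(n)$ vertices, every vertex has at least $n/6$ neighbours in the opposite part. Name the parts so that $|A|\ge|B|$. While $|A|-|B|\ge2$ and some vertex of $A$ has at least $n/100$ neighbours in $A$, move such a vertex to $B$. This takes $o(n)$ moves, and all vertices still have $\Omega(n)$ neighbours in the opposite part.

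Put $k=\lfloor(|A|-|B|)/2\rfloor=o(n)$, and let $z$ be the number of pairs meeting both parts. We include the unpaired vertex in $S$ exactly when it lies in $B$. If $S$ takes the vertex in $A$ from $z_A$ of these $z$ pairs, then
\[|S\cap A|-|S\cap B|=k+2z_A-z.\]
If $z\ge k-1$, changing a random transversal on $o(n)$ pairs makes this difference $0$ or $1$. Then the bipartite graph between $S\cap A$ and $S\cap B$ has a Hamilton path.

Suppose that $z<k-1$. Then $G[A]$ has maximum degree below $n/100$, and minimum degree at least $k$ since $(n-1)/2-|B|\ge k-1/2$. So at least $(k-1)n/4$ of its edges are not pairs. At most $(k-1)n/100$ of them touch the unpaired vertex or one of the $z$ pairs. From the rest, greedily choose $k-z-1$ edges whose ends all lie in different pairs. This is possible because each choice excludes at most $4n/100$ edges.

Let $S$ contain the ends of these edges, take $z_A=0$, and choose randomly from the remaining pairs. Replace each chosen edge by one vertex adjacent to the common neighbours of its ends in $S\cap B$. There are $\Omega(n)$ of these, as each vertex of $A$ has at least $0.48n$ neighbours in $B$. The two parts now differ in size by one, so there is a Hamilton path. Restoring the chosen edges gives a path with vertex set $S$.

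Both cases contradict the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
The lower bound is in~\cite[Proposition 1.6]{LS}. For the upper bound, suppose that the classes of vertices not yet separated have size at most $2^j$, where $j\ge1$. Pair up as many vertices as possible inside each class, and pair the rest arbitrarily. The path from Lemma~\ref{lem:transversal} splits every class into two parts of size at most $2^{j-1}$. After $\lceil\log_2n\rceil$ steps, all vertices are separated.
\end{proof}

\end{document}
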